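# A short proof of the Eilers–Ruiz generation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eilers and Ruiz conjectured that eight notions of isomorphism of unital graph $C^*$-algebras are generated by explicit moves. They proved this, with decidability, for amplified graphs, acyclic graphs, and monocyclic graphs with at most one nontrivial gauge-invariant ideal. We give a short proof from the basic structure theory of graph algebras, using no classification theorem. One induction, driven by Riesz interpolation, replaces their case analysis and covers all monocyclic graphs. It also shows that shift equivalence implies strong shift equivalence for graphs with disjoint cycles.

## 1. Introduction

### The theorem

Unless called countable, a graph $E$ has a finite vertex set $E^0$ and countably many edges. Its adjacency matrix $A$ has entries in $\mathbb N\cup\{\infty\}$ and rows $A_v$. We identify vertices with basis row vectors.

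A vertex is *regular* if its row is finite and nonzero, and *singular* otherwise. Regular vertices with equal rows are *twins*. A graph is *monocyclic* if its cycles are pairwise vertex-disjoint, and *amplified* if every entry of $A$ is $0$ or $\infty$.

For bits $\mathsf x,\mathsf y,\mathsf z$, graphs $E,F$ are *$\mathsf{xyz}$-equivalent* if some $*$-isomorphism $C^*(E)\otimes\mathcal K\to C^*(F)\otimes\mathcal K$ preserves $1\otimes e_{11}$ when $\mathsf x=1$, the gauge action $\gamma\otimes\mathrm{id}$ when $\mathsf y=1$, and the diagonal $\mathcal D\otimes c_0$ when $\mathsf z=1$. We use these moves of [ER].

- **(O)** Write $A_v$ as a finite sum of nonzero rows, at most one of them infinite. *Split* $v$ into one *piece* for each summand, emitting the corresponding edges. Replace each edge into $v$ by one edge into each piece.
- **(I−)** Undo the *merging* of $n$ twins into one vertex. The merged vertex emits one copy of their common row, and edges into any of the twins are redirected to it.
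- **(I+)** Pass between two results of (I−) applied to the same graph, at the same vertex, with the same $n$.
- **(R+)** For a regular vertex $w$ without a loop, replace each edge $v\to w$ by a copy of the row $A_w$ emitted from $v$. Thus $w$ becomes a source.
- **(S)** Delete a regular source.

Let $K(E)=K_0(C^*(E)\rtimes_\gamma\mathbb T)$. The dual action makes it an ordered $\mathbb Z[t^{\pm1}]$-module. Let $u_E$ be the class of the constant function $1$, and let $I(E)$ be the order ideal generated by $u_E$. The relation **(K+)** means that some isomorphism $K(E)\to K(F)$ of ordered modules takes $u_E$ to $u_F$. The relation **(K−)** means that some such isomorphism takes $I(E)$ onto $I(F)$. Angle brackets denote generated equivalence relations.

**Theorem 1.** *Within the class of monocyclic graphs, and within the class of amplified graphs,*
$$
\begin{aligned}
\mathsf{110}=\mathsf{111}&=\langle \mathrm O,\mathrm I{+}\rangle=(\mathrm K{+}), &\qquad \mathsf{100}=\mathsf{101}&=\langle \mathrm O,\mathrm R{+}\rangle,\\
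\mathsf{010}=\mathsf{011}&=\langle \mathrm O,\mathrm I{-}\rangle=(\mathrm K{-}), & \mathsf{000}=\mathsf{001}&=\langle \mathrm O,\mathrm R{+},\mathrm S\rangle .
\end{aligned}
$$
*For amplified graphs, the relations on the left are graph isomorphism and those on the right coincide.*

*The relations on the right are decidable in both classes. Those on the left are decidable for amplified graphs, for acyclic graphs, and for monocyclic graphs with at most one nontrivial gauge-invariant ideal.*

This contains the main generation theorem of Eilers and Ruiz [ER, §9.1 and Chapter 10]. Their conjecture allows longer lists of moves, and Section 8 shows that the extra moves change nothing here. We do not treat their separate results on purely infinite algebras.

### Previous proofs

For the left column, [ER] computes the dimension data, develops normal forms, classifies acyclic graphs by weighted decorated graphs, and analyzes three further families with one ideal. The amplified case is imported from Eilers–Ruiz–Sims [ERSi]. For the right column, [ER] imports the classification of all unital graph algebras [ERRS, AER] and that of amplified ones [ERSø].

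The equality $\mathsf{110}=\mathsf{111}=(\mathrm K{+})$ for all monocyclic graphs is in a preprint of Vaš [V], which also covers nonunital algebras. Her proof constructs canonical forms for composition series of length one, two and $n$. It passes through graphs with infinitely many vertices and uses additional operations on them.

For finite essential graphs with disjoint cycles, the stable statement is Williams' conjecture. It was proved for meteor graphs in [CGGH], for Gelfand–Kirillov dimension three in [DHN], and for three cycles of pairwise coprime lengths in [ADN].

### What is new

The main contribution is the proof. Its core is Lemma 4 and Theorem 5, which use no canonical form and compute only the simple quotients of $K(E)$. The key observation is that lowering the classes on a cycle by at most one time step is an out-split. Riesz interpolation cuts every lowering we need into such steps. For the right column, an identity for unitriangular matrices replaces the general classification theorems.

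To my knowledge, the equality $(\mathrm K{-})=\langle\mathrm O,\mathrm I{-}\rangle$ for all monocyclic graphs and Corollary 8 are also new.

Several ideas are borrowed. Induction along a composition series appears in [V]. Adjusting the unit by adding twins appears in [ER] for irreducible graphs. Reading paths from ideals of the skew product comes from [ERSi]. Row and column additions are standard in flow equivalence [Bo, ERRS], and transitive closure is used in [ERSø, ER]. Bilich and Dor-On [BD] obtain strong shift equivalences from an interlacing chain of subalgebras, which resembles our chain of interpolants.

## 2. Standard facts and invariance

We identify a vertex set with its induced subgraph. A vertex set is *hereditary* if no edge leaves it. It is *saturated* if it contains every regular vertex all of whose edges end in it. Saturating a hereditary set adds only regular vertices that lie on no cycle.

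A countable graph is *clean* if its singular rows have entries only in $\{0,\infty\}$. We can clean $E$ by splitting the finite entries off its singular rows.

We use four standard facts.

**(F1)** [BCW] Let $\partial E$ be the compact space of infinite paths and finite paths ending at singular vertices. Its topology is generated by cylinders and their complements. Then $C^*(E)$ is the algebra of the groupoid $\mathcal G_E=\{(\mu\xi,|\mu|-|\nu|,\nu\xi)\}$. The diagonal is $C(\partial E)$, and the middle coordinate induces the gauge action.

**(F2)** [DT1, DT2, T] For a countable graph $G$, the group $K_0(C^*(G))$ is generated by the vertices, with relations $v=A_v$ for regular $v$. If $G$ is acyclic, then $C^*(G)$ is AF, and the positive cone is generated by the elements $v-b$ with $b$ finite and $0\le b\le A_v$.

**(F3)** [BHRS] If $G$ is clean, its gauge-invariant ideals correspond to hereditary saturated sets $H$, with quotient $C^*(G^0\setminus H)$. For hereditary $T$, the algebra $C^*(T)$ is a full corner of the ideal corresponding to the saturation of $T$. If $G$ is acyclic, every ideal is gauge-invariant.

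**(F4)** [D, Chapter IV] The ordered $K_0$-group of an AF algebra is unperforated and has *Riesz interpolation*: if $a,b\le c,d$, then $a,b\le z\le c,d$ for some $z$. Its order ideals and their quotients are exactly the ordered $K_0$-groups of ideals and quotients.

The crossed product $C^*(E)\rtimes\mathbb T$ is the algebra of the acyclic graph on $E^0\times\mathbb Z$ with $A(v,w)$ edges from $(v,n)$ to $(w,n+1)$. The dual action is translation, and $(v,0)$ is the constant function $p_v$ [RS, Lemma 3.1].

Thus $K(E)$ has module generators $[v]>0$ and relations $[v]=t[A_v]$ for regular $v$, where $[a]=\sum_v a_v[v]$. Its cone is generated by
$$
t^n([v]-t[b]),\qquad n\in\mathbb Z,\quad b\in\mathbb N^{E^0},\quad b\le A_v. \tag{1}
$$

Suppose $E$ is clean. Applying (F3) to the vertices reachable from $E^0\times\{0\}$ shows that $I(E)^+$ is generated by those elements (1) for which a path of length $n$ ends at $v$. Moreover, order ideals $J$ with $tJ=J$, called *invariant*, correspond to hereditary saturated sets $H=\{v:[v]\in J\}$. As ordered modules,
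$$
J=K(H),\qquad K(E)/J=K(E^0\setminus H). \tag{2}
$$

**Proposition 2.** *For all graphs,*
$$
\langle\mathrm O,\mathrm I{+}\rangle\subseteq\mathsf{111},\quad (\mathrm I{-})\subseteq\mathsf{011},\quad (\mathrm R{+})\subseteq\mathsf{101},\quad (\mathrm S)\subseteq\mathsf{001},\quad \mathsf{110}\subseteq(\mathrm K{+}),\quad \mathsf{010}\subseteq(\mathrm K{-}).
$$

*Proof.* We use (F1). Each bijection of path spaces below pulls cylinders back to finite unions of cylinders, so it is a homeomorphism.

For (O), a boundary path lifts uniquely to the split graph. At each vertex, take the piece containing the next edge, or the singular piece if the path ends. This bijection commutes with the shifts, so it gives a graded groupoid isomorphism.

For (R+), expand each new edge into the two edges it replaces. Every groupoid element has a representative in which $\mu,\nu$ do not end at $w$. Expanding such representatives gives a groupoid isomorphism.

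For a positive integer vector $m$, restrict $\mathcal G_E\times\mathbb N^2$ to the pairs $(\xi,i)$ with $0\le i<m(s(\xi))$, and call the result $\mathcal G_E[m]$. Bijections $\{0,\dots,m(v)-1\}\times\mathbb N\to\mathbb N$ give a graded isomorphism $\mathcal G_E[m]\times\mathbb N^2\cong\mathcal G_E\times\mathbb N^2$.

After (I−), a boundary path is a boundary path of $E$ together with a choice of a copy of its first vertex. Two choices give paths that agree after one edge. So the new graded groupoid is $\mathcal G_E[m]$, where $m$ counts copies. It depends only on the vertex and on $n$, which proves the claims for both (I−) and (I+). Likewise, attaching a regular source with row $a$ gives $\mathcal G_E[\mathbf 1+a]$ if we ignore the grading. This proves the claim for (S).

Finally, an equivariant stable isomorphism induces an isomorphism of crossed products that respects dual actions. It preserves the ideal generated by the constant functions with values in the fixed-point algebra, and this ideal has $K_0$-group $I(E)$. If it preserves $1\otimes e_{11}$, it preserves $u_E$. ∎

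Each chain of equalities in Theorem 1 now needs only one more inclusion: its weakest relation must be generated by the stated moves.

## 3. Realizing relations by moves

A *step* $E\to E'$ splits some vertices or merges some sets of twins. Let the row $\Pi_v$ be the sum of the vertices replacing $v$. Let $B_{v'}$ be the summand, or common row, assigned to the new vertex $v'$. With the convention $0\cdot\infty=0$,
$$
A=\Pi B,\qquad A'=B\Pi,\qquad A\Pi=\Pi A'. \tag{3}
$$

A *descendant* is the result of finitely many steps. We carry vectors along by $a\mapsto a\Pi$, usually keeping their names. The isomorphisms in Proposition 2 identify $K(E)$ with $K(E')$ so that $[a]=[a\Pi]$ and $I(E)=I(E')$.

Steps preserve cleanness. A step in a hereditary subgraph is also a step in the whole graph. This last property fails for inverse splittings, so we use only forward steps.

A *weight* is a positive integer vector $m$ that equals $1$ at singular vertices. Form $E^m$ by adding, for each $v$, a further $m(v)-1$ sources with row $A_v$.

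**Lemma 3.** *For a step $E\to E'$, the graphs $E^m$ and $(E')^{m\Pi}$ are related by $\langle\mathrm O,\mathrm I{+}\rangle$.*

*Proof.* If $v$ is split, split its added copies in the same way. Suppose instead that a set of twins of total weight $n$ is merged into $w$. In $E^m$, these twins and their copies are $n$ twins. So are $w$ and its copies in $(E')^{m\Pi}$. Merging either family gives the same graph, so the two graphs differ by (I+). ∎

**Lemma 4.** *Let $E$ be clean and $a,b\in\mathbb N^{E^0}$.*

1. *After some splittings, any given $g\in I(E)^+$ is the class of a nonnegative vector.*
2. *If $[a]=[b]$, then $a=b$ in some descendant.*
3. *If $0\le g\le[b]$, then in some descendant $g=[c]$ with $0\le c\le b$.*

Each conclusion persists under further steps, so finitely many can be arranged together.

*Proof.* (1) Write $g$ as a sum of elements $t^n([v]-t[b])$, each with a path of length $n$ ending at $v$. Split off the edges counted by the vectors $b$ as separate pieces. Each $[v]-t[b]$ becomes a sum of classes of pieces of $v$, and the path lifts to a path ending at any chosen piece. So we may assume that every $b$ is zero.

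Now split off the last edges of all these paths as separate pieces. The piece for an edge into $v$ has class $t[v]$. Each term with $n\ge1$ therefore becomes a term of the same kind with exponent $n-1$. Repeat until all exponents vanish.

(2) Put $\delta=a-b$. By the presentation of $K(E)$,
$$
\delta=\sum_n t^n(f_n-tf_nA), \tag{4}
$$
where the integer vectors $f_n$ are supported on regular vertices and almost all vanish. Comparing coefficients from the lowest power upward gives $f_n=0$ for $n<0$ and $f_n=\delta A^n$ for $n\ge0$. Hence every $\delta A^n$ is supported on regular vertices, and $\delta A^k=0$ for some $k$.

If $k\ge1$, split every regular vertex into single edges, and merge the pieces whose edges had the same range. Let $\Pi$ be the composite matrix. For $f$ supported on regular vertices, $f\Pi$ is $fA$ with its coordinates relabelled by the merged pieces. It is therefore supported on regular vertices, and it vanishes if $fA$ does. By (3), $\delta\Pi$ has the properties above with $k-1$ in place of $k$. Repeat until $k=0$.

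(3) Use part 1 to write $g=[c]$ and $[b]-g=[d]$. Then apply part 2 to $b$ and $c+d$. ∎

## 4. The main induction

**Theorem 5.** *Let $E,F$ be monocyclic graphs with weights $m_E,m_F$. Suppose $K(E)$ and $K(F)$ are identified as ordered modules so that $[m_E]=[m_F]$. Then $E$ and $F$ have descendants that are isomorphic by a map preserving the weight and the class of every vertex.*

With all weights equal to $1$, Lemma 3 then gives $(\mathrm K{+})\subseteq\langle\mathrm O,\mathrm I{+}\rangle$ for monocyclic graphs.

*Proof.* Put
$$
c(E)=\#\{\text{singular vertices}\}+\sup_{n\ge1}\operatorname{tr}A^n .
$$
The supremum counts the vertices on cycles if $E$ is monocyclic, and is infinite otherwise. By (3), steps preserve $c(E)$, and hence preserve monocyclicity.

We induct on $c(E)$. Clean both graphs and call the common module $K$. If $K=0$, both graphs are empty. Otherwise choose a maximal proper invariant ideal $J$. In either graph, at every stage, let $H$ be the set of vertices whose class lies in $J$, and let $P$ be its complement.

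**Stage 1: make the weighted graphs $P$ agree.** By cleanness and saturation, a vertex of $P$ is regular in $P$ exactly when it is regular in the whole graph. By (2), $P$ has no nontrivial hereditary saturated subset.

A minimal nonempty hereditary subset $C$ of $P$ is a sink or a cycle without exits in $P$, and its saturation is $P$. Split the vertices of $P\setminus C$ into single edges, in the order in which saturation adds them. Now every regular vertex $p\in P$ emits exactly one edge into $P$. Call its range $p^+$.

Suppose $p^+=q^+$ with $p\ne q$. Simultaneously split off the edges into $H$ from $p$ and from $q$. The pieces split off belong to $H$, and the two remaining pieces are twins. Merging them decreases $|P|$. Repeat until $p\mapsto p^+$ is injective. Being connected, $P$ is then a cycle, or a path ending at a singular vertex $o$.

Accordingly, $K/J$ is $\mathbb Z^k$ with $t$ permuting the basis cyclically, or it is $\mathbb Z[t^{\pm1}]$. In both cases the order is coordinatewise. The vertices of $P$ are the minimal positive elements occurring in $[m]+J$, and their weights are their coefficients. There is an edge $p\to q$ exactly when $[p]\equiv t[q]$ modulo $J$.

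This description is the same for $E$ and $F$. We may therefore identify the two weighted graphs $P$. If $x_p$ and $y_p$ are the classes of $p$ in $E$ and in $F$, then $x_p\equiv y_p\pmod J$.

**Stage 2: make $x=y$.** We use the following operation.

> *Lowering.* Let $b\le A_p$ be a finite nonnegative vector supported in $H$, and let $0\le h\le t[b]$. Then steps can replace $x_p$ by $x_p-h$, leaving the weighted graph $P$ and all other $x_q$ unchanged.

Indeed, Lemma 4(3) applied in $H$ gives $c\le b$ with $t[c]=h$. If $c\neq0$, split $c$ off $p$. The new piece belongs to $H$.

In particular, for regular $p$ we may replace $x_p$ by any $z$ with $tx_{p^+}\le z\le x_p$.

*Suppose $P$ is a cycle.* Define an order automorphism $\sigma$ of $K^P$ by $(\sigma z)_p=tz_{p^+}$. Then $\sigma x\le x$ and $\sigma y\le y$. Lowering one coordinate at a time replaces $x$ by any $z$ with $\sigma x\le z\le x$, and likewise for $y$.

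By (1) for $F$, the cone is generated by $J^+$ and the elements $t^ny_q$. Since $x_p\equiv y_p$ is minimal positive modulo $J$, an expression for $x_p$ contains exactly one term $t^ny_q$. This term is congruent to $y_p$, so it is $(\sigma^ny)_p$. Hence $\sigma^Ny\le x$ for large $N$. Lowering $y$ to $\sigma^Ny$, we may assume $y\le x$. By symmetry there is $\ell\ge0$ with
$$
\sigma^\ell x\le y\le x.
$$

If $\ell\ge1$, then both $\sigma x$ and $y$ lie below both $x$ and $\sigma^{1-\ell}y$. Riesz interpolation gives $z$ with
$$
\sigma x,\ y\ \le\ z\ \le\ x,\ \sigma^{1-\ell}y.
$$
We may lower $x$ to $z$, and then $\sigma^{\ell-1}z\le y\le z$. Repeating until $\ell=0$ gives $x=y$.

*Suppose $P$ is a path.* By (1) and the relations at its regular vertices, the cone is generated by $J^+$ and the elements $t^n(x_o-t[b])$ with $b\le A_o$. An expression for a positive element congruent to $x_o$ contains exactly one of the latter, with $n=0$. Applying this to $x_o-h$ gives
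$$
h\in J^+,\ h\le x_o\quad\Longrightarrow\quad h\le t[b]\ \text{ for some finite } b\le A_o. \tag{5}
$$

Choose $h\in J^+$ with $x_o-h\le y_o$, and interpolate $0,\,x_o-h\le z\le x_o,\,y_o$. Both $x_o-z$ and $y_o-z$ lie in $J^+$. By (5), we can lower both $x_o$ and $y_o$ to $z$. Then go up the path, lowering $x_p$ to $tx_{p^+}$ and $y_p$ to $ty_{p^+}$. Again $x=y$.

**Stage 3: make the weighted graphs $H$ agree.** Both graphs $H$ have module $J$. Their weights have the same class, namely $[m]-\sum_{p\in P}m(p)x_p$. Since $c(H)<c(E)$, induction makes them identical, including weights and classes. Perform these steps in the whole graphs. This changes neither $P$ nor $x$ and $y$.

**Stage 4: make the edges from $P$ to $H$ agree.** From now on, perform every step in both copies of $H$.

If $p\in P$ is regular, its two rows into $H$ have the same class $t^{-1}x_p-x_{p^+}$. Lemma 4(2) makes them equal.

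If $p=o$, its rows are $\infty\cdot a$ in $E$ and $\infty\cdot b$ in $F$, with $a,b\in\mathbb N^H$. Since $t[a]\le x_o=y_o$, statement (5) for $F$ gives $[a]\le[Nb]$ for some $N$. By Lemma 4(3) and (2), $a\le Nb$ in a descendant. Symmetrically we arrange $b\le N'a$. Then $\infty\cdot a=\infty\cdot b$, and the graphs agree. ∎

## 5. The stable version

**Lemma 6.** *Let $E$ be clean and $I=I(E)$. Then $I/(I\cap tI)$ is the free ordered abelian group on the singular vertices, and regular vertices map to zero in it. A (K−)-isomorphism between clean graphs induces a bijection of singular vertices that preserves the sets of lengths of paths between them.*

*Proof.* The generators (1) of $I^+$ with $n\ge1$ lie in $tI$. So do the terms $t[b]$ and the classes of regular vertices. Thus singular vertices generate the quotient cone.

If $\delta\in\mathbb Z^{E^0}$ and $[\delta]\in tI$, then (4) holds up to terms of positive degree. Comparing coefficients still gives $\delta=f_0$, so $\delta$ is supported on regular vertices. Hence the singular vertices form a basis, and any order isomorphism matches these bases.

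For singular $w$, let $I_w$ be the order ideal generated by $[w]$. It is the smallest order ideal $L\subseteq I$ whose image contains the basis element $w$. Indeed, saturation adds no singular vertex, so $[w]\in L+tI$ and $[w]\notin tI$ force $[w]\in L$. A (K−)-isomorphism therefore matches the ideals $I_w$. Again because saturation adds no singular vertex, $t^nI_w\subseteq I_v$ holds exactly when there is a path of length $n$ from $v$ to $w$. ∎

Taking $n=1$ shows that (K−)-equivalent amplified graphs are isomorphic.

**Theorem 7.** *Every (K−)-isomorphism between monocyclic graphs is induced by passing to isomorphic descendants.*

*Proof.* Clean the graphs, and identify their modules and their ideals $I$. By Lemma 6, both $u_E$ and $u_F$ map to the sum of the basis of $I/(I\cap tI)$. Hence $u_E+g=u_F+h$ for some $g,h\in(I\cap tI)^+$.

Splittings preserve $u_E$ and $u_F$. By Lemma 4(1), we may thus assume $g=[a]$ in $E$ and $h=[b]$ in $F$, with $a,b\ge0$. By Lemma 6, $a$ and $b$ vanish at singular vertices. Apply Theorem 5 to the weights $\mathbf 1+a$ and $\mathbf 1+b$. ∎

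Steps belong to $\langle\mathrm O,\mathrm I{-}\rangle$, so this completes the left column of Theorem 1.

**Corollary 8.** *Shift equivalent finite essential graphs with disjoint cycles are strong shift equivalent.*

*Proof.* Here $I(E)=K(E)$, and $K(E)$ is Krieger's dimension module, an invariant of shift equivalence [LM, §7.5]. Apply Theorem 7. By (3), each step is an elementary strong shift equivalence. ∎

## 6. Forgetting the gauge action

In this section a *pair* $(A,m)$ consists of a clean graph with matrix $A$ and any positive integer vector $m$. It stands for that graph with $m(v)-1$ added sources, each emitting one edge to $v$. By the proof of Proposition 2, its algebra is stably isomorphic to that of $A$, with unit class $m$ in $K_0$.

Write $\approx$ for $\langle\mathrm O,\mathrm R{+}\rangle$. After any move we split the added sources into single edges again. The following four operations then preserve $\approx$.

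*Splitting.* Replace $(A,m)$ by $(A',m\Pi)$ as in (3).

*Collapsing.* For regular $w$ without a loop, add $A(v,w)A_w$ to each row $A_v$, add $m(w)A_w$ to $m$, and delete $w$. This is (R+), with $w$ joining the added sources.

*Column addition.* Suppose $v\ne w$, $A(v,w)>0$, and $v$ is singular or has exactly one loop. Split one edge $v\to w$ off $v$ and collapse the new piece. This adds $m(v)$ to $m(w)$, and adds $A(z,v)$ to $A(z,w)$ for all $z\ne v$. Row $v$ is unchanged, because the lost edge is one of infinitely many or is restored by the loop.

*Row addition.* Suppose $w$ is regular, has exactly one loop, and $m(w)\ge2$. Put $r=A_w-w$. We may add $r$ to $m$, or to any row $A_v$ with $v\ne w$ and $A(v,w)>0$.

To justify row addition, replace the loop by a two-cycle on $w_1,w_2$, with $w_1$ also emitting $r$. Give these vertices the values $1$ and $m(w)-1$. Send all incoming edges to $w_2$, except possibly one edge from $v$, which goes to $w_1$. Collapsing $w_2$ recovers the original pair. Collapsing $w_1$ instead adds $r$ to $m$ and, optionally, to $A_v$. Combining these two versions adds $r$ to $A_v$ alone.

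We also use that any stable isomorphism preserves gauge-invariant ideals. Indeed, these are exactly the ideals generated by projections, by (F3) and because a projection is homotopic to its gauge translates.

### Amplified graphs

Suppose $A(z,v)=A(v,w)=\infty$ and $A(z,w)=0$. Column addition at $(v,w)$ gives the same pair whether or not we first change $A(z,w)$ to $\infty$. So an amplified graph is $\approx$-equivalent to its transitive closure.

The transitive closure is determined by the poset of strongly connected components $C$, their sizes, and which of them contain edges. A stable isomorphism preserves this poset, since by (F3) it is the poset of join-irreducible gauge-invariant ideals. The subquotient at $C$ has $K_0$-group $\mathbb Z^{|C|}$, and it is AF exactly when $C$ has no edges. Hence $\mathsf{000}\subseteq\langle\mathrm O,\mathrm R{+}\rangle$ for amplified graphs.

### Monocyclic graphs

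Clean the graph and collapse regular vertices until each has a loop. The only cycles are now these loops, so reachability is a partial order $>$. By column additions we arrange that $A(v,w)>0$ whenever $v>w$, and that $m(w)\ge2$ whenever $w$ is not maximal.

Such a pair is determined by its poset, its set of regular vertices, and the matrix $M$ with rows
$$
M_v=A_v-v\quad(v\text{ regular}),\qquad M_\star=m.
$$
Regard $\star$ as larger than every vertex. Call an integer matrix *unitriangular* if its diagonal entries are $1$ and its other nonzero entries $(v,w)$ satisfy $v>w$.

For $v>w$, the operations above add column $v$ of $M$ to column $w$, or row $w$ to row $v$, and they preserve our normalization. The only case not directly covered is adding $M_w$ to $M_\star$ when $m(w)=1$. Then $w$ is a maximal vertex, so column $w$ has a single nonzero entry, a $1$ in row $\star$. Column additions therefore have the required effect.

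A nonnegative unitriangular matrix is a product of nonnegative elementary ones, as one sees by building it row by row. So we may replace $M$ by $UMV$ for any nonnegative unitriangular $U,V$.

**Proposition 9.** *Two such pairs are $\mathsf{100}$-equivalent exactly when, after some identification of their posets preserving regularity,*
$$
MV=UM' \tag{6}
$$
*for unitriangular $U,V$. In that case they are $\approx$-equivalent. With row $\star$ omitted, the same holds for $\mathsf{000}$ and $\langle\mathrm O,\mathrm R{+},\mathrm S\rangle$.*

*Proof.* Assume (6). Write $V=1+X$, let $|X|$ be the entrywise absolute value, and put $V_1=(1-|X|)^{-1}=\sum_n|X|^n\ge0$. Then
$$
VV_1=1+(X+|X|)V_1\ge0.
$$
Similarly choose a unitriangular $U_1\ge0$ with $U_1U\ge0$. Both pairs now reach
$$
U_1M(VV_1)=(U_1U)M'V_1.
$$
If row $\star$ is omitted, they reach pairs that differ only in $m$, and (S) finishes. Proposition 2 gives the equivalence of the algebras.

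Conversely, let $\phi$ be a stable isomorphism. Every hereditary set $H$ is saturated, so $\phi$ identifies the posets. The subquotient at $v$ is stably $C(\mathbb T)$ if $v$ is regular and stably $\mathbb C$ otherwise. Hence regularity is preserved.

By (F2) and (F3), $\phi$ induces compatible isomorphisms $Q_H\to Q'_H$, where
$$
Q_H=\mathbb Z^H/\langle M_w:w\in H\text{ regular}\rangle.
$$
Choose a row $V_v$ representing the image of $v$ in $Q'_{\{w\le v\}}$. Its $v$-coordinate is $1$, because the subquotient at $v$ has ordered $K_0$-group $(\mathbb Z,\mathbb N)$. Thus $V$ is unitriangular, and it represents $\phi$ on every $Q_H$.

Let $v$ be regular and $H=\{w<v\}$. We claim that $M_vV=M'_v$ in $Q'_H$. This is trivial if $H$ is empty. Otherwise, both elements generate the kernel of $Q'_H\to Q'_{H\cup\{v\}}$. The coordinate at a maximal $w\in H$ is a homomorphism $Q'_H\to\mathbb Z$. It takes the positive values $A(v,w)$ and $A'(v,w)$ on these two generators. So the kernel is infinite cyclic and the generators coincide.

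Hence $M_vV-M'_v$ is an integer combination of the rows $M'_w$ with $w<v$, which gives row $v$ of $U$. If $\phi$ preserves the unit, then $mV=m'$ in $K_0$, which gives row $\star$. ∎

This completes the right column of Theorem 1.

## 7. Decidability

For amplified graphs, compare the graphs or their transitive closures. For the right column on monocyclic graphs, (6) is an integer linear system for each of finitely many identifications.

It remains to decide (K±) in the stated cases. Clean the graphs, and call each cycle and each singular vertex a *node*. Distinct nodes generate distinct ideals, so each graph is acyclic or has at most two nodes.

Let $\Gamma$ be the set of vertices in nodes. A step gives a bijection $v\mapsto v'$ of these sets: take the merged vertex, or the piece that is singular or contains the cycle edge. It preserves nodes and reachability between them. By Theorem 7, equivalent graphs therefore fall in the same case below.

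**Case 1: no cycle reaches a singular vertex.** The presentation shows that $K(E)$ is the direct sum of the free $\mathbb Z[t^{\pm1}]$-module on singular vertices and the free abelian group on cycle vertices. The group $I(E)$ is finitely generated.

For $v\in\Gamma$, let $L_v$ be the group spanned by the classes $t^{|\mu|}[r(\mu)]$, where $\mu$ is a path from $v$ to another node. These classes form a finite computable set. Each arises from infinitely many paths, none extending another. To get them, vary the first edge if $v$ is singular. If $v$ lies on a cycle, first traverse that cycle $j\ell$ times, where $\ell$ is the length of the lower cycle.

Thus all multiples of these classes lie below $[v]$. The order ideal generated by $[v]$ is $\mathbb Z[v]+L_v$. Using unperforation, for every $g$ in the coset $X_v=[v]+L_v$ we obtain
$$
L_v=\{h: nh\le g\text{ for all }n\in\mathbb Z\}. \tag{7}
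$$
By (1), the sets $t^nX_v$ generate the cone. In a step, $[v']\in X_v$, so $X_{v'}=X_v$.

For a bijection $\theta:\Gamma(E)\to\Gamma(F)$, call a module map $\phi$ a *$\theta$-map* if $\phi[v]\in X_{\theta v}$ for all $v$. By Theorem 7, every (K−)-isomorphism is a $\theta$-map for some $\theta$. Finding a $\theta$-map, with or without the condition $\phi(u_E)=u_F$, is a finite integer linear problem.

A given $\theta$-map is a (K−)-isomorphism exactly when it is bijective, $\phi L_v=L_{\theta v}$ for all $v$, and $\phi I(E)=I(F)$. Linear algebra decides this.

It suffices to test one solution for each $\theta$. Suppose $\phi_0,\phi$ are $\theta$-maps and $\phi_0$ is a (K−)-isomorphism. By (7), $\psi=\phi_0^{-1}\phi-1$ sends each $[v]$ into $L_v$. Hence $\psi$ is nilpotent and maps $I(E)$ and each $L_v$ into themselves. So $1+\psi$ is an automorphism preserving $I(E)$ and each $X_v$, and $\phi$ is a (K−)-isomorphism too.

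**Case 2: a cycle of length $k$ reaches a singular vertex.** That vertex is a sink, since there is no third node. Let $w$ be its class, and let $x$ be the class of a fixed cycle vertex. Then $K(E)$ has generators $x,w$ and one relation $(1-t^k)x=aw$, with $a\in\mathbb N[t]$. The elements $t^nx,t^nw$ generate the cone, and those with $n\ge0$ generate $I(E)^+$.

By Theorem 7, a (K−)-isomorphism requires equal cycle lengths and has the form
$$
w\mapsto w',\qquad x\mapsto x'+hw',\qquad (1-t^k)h=a-a'.
$$
Here $x'$ is the class of one of the $k$ cycle vertices of $F$, and $a'$ is its polynomial. This gives at most $k$ computable candidates, each with $h\in\mathbb Z[t]$.

Every candidate is a (K−)-isomorphism. Put $S=\sum_{j<N}t^{jk}$. Then
$$
x'+hw'=t^{Nk}x'+(Sa'+h)w',\qquad Sa'+h=Sa+t^{Nk}h.
$$
For large $N$, the polynomials $h$ and $t^{Nk}h$ have disjoint supports, so $Sa'+h\in\mathbb N[t]$. The same argument applies to the inverse map. For (K+), test whether some candidate sends $u_E$ to $u_F$.

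This completes the proof of Theorem 1. ∎

## 8. The longer lists of moves

The conjecture in [ER, §6.2] lists further generators. It adds (I+) or (I−) on the right, which is harmless by Proposition 2. It adds (K+) for $\mathsf{x10}$, which is harmless because $(\mathrm K{+})\subseteq(\mathrm K{-})$. For $\mathsf{x00}$ it adds (K+) and two moves called (C+) and (P+).

We need only two features of the definitions of (C+) and (P+). They require, and retain, a vertex with two return paths. They add regular vertices and finitely many edges with regular sources, without changing reachability among the old vertices.

*Monocyclic graphs.* The moves (O), (I±), (R+), (S) and their inverses preserve monocyclicity. So does (K+), as follows. A non-monocyclic graph has $2t^n[v]\le[v]$ for some $v$ and $n$. In a monocyclic graph no $g>0$ satisfies $2t^ng\le g$. Indeed, the sum of coordinates on the quotient $K/J$ of Theorem 5 is $t$-invariant, which forces $g\in J=K(H)$, and induction applies.

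A chain starting at a monocyclic graph therefore stays monocyclic and never uses (C+) or (P+). Theorem 1 replaces each (K+) in it by moves (O) and (I+).

*Amplified graphs.* For singular vertices of any graph, write $v\succ w$ if infinitely many edges out of $v$ begin a path to $w$. All seven geometric moves preserve this relation. So does (K+), by cleaning and Lemma 6. For an amplified graph, $\succ$ is the transitive closure. By Section 6, amplified graphs joined by any chain of the eight moves are thus related by $\langle\mathrm O,\mathrm R{+}\rangle$.

Hence all eight generation conjectures hold, as stated in [ER], for monocyclic graphs and for amplified graphs.
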